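\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introinner}{Theorem}
\newenvironment{introthm}[1]
  {\renewcommand\theintroinner{#1}\introinner}{\endintroinner}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Isom}{\underline{\operatorname{Isom}}}
\newcommand{\DIV}{\mathscr{D}\mathit{iv}}
\newcommand{\STCOV}{\mathscr{S}\mathit{t}\mathscr{C}\mathit{ov}}
\newcommand{\STDATA}{\mathscr{S}\mathit{t}\mathscr{D}\mathit{ata}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Ei}{\mathcal{E}}
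\newcommand{\oj}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A Short Proof that Stacky Covers are Root Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ahlqvist's theorem that a stacky cover is the root
stack of a canonical building datum on its relative Picard functor. Beyond the
local structure theorem for tame stacks, the proof uses only graded modules
and descent. The building datum is read off from the multiplication in an
ordinary sheaf of monoids. We also deduce the equivalence of (2,1)-categories
between stacky covers and building data, with coboundaries as 1-morphisms.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

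\section{Introduction}

Extracting roots of divisors is a basic way to put a stack structure on a
scheme. The construction goes back to Matsuki--Olsson \cite{MO},
Abramovich--Graber--Vistoli \cite{AGV} and Cadman \cite{Cadman}, and
Borne--Vistoli \cite{BV} developed it for sheaves of monoids. Ahlqvist
\cite{Ahl} showed that it produces all stacks in an intrinsically defined
class, the stacky covers. His description is modelled on the building data of
Pardini \cite{Pardini} and Tonini \cite{Tonini} for abelian covers. The purpose
of this paper is to give a simpler proof of his theorem.

Let $\X$ be a tame algebraic stack whose geometric stabilizers are finite and
diagonalizable. A morphism $\pi\colon\X\to S$ to a scheme is a \emph{stacky
cover} if
\begin{enumerate}
\item it is flat, proper and finitely presented,
\item it exhibits $S$ as the coarse moduli space of $\X$, and
\item for each $S$-scheme $T$, the direct image on $T$ of a line bundle on
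$\X_T$ is a line bundle.
\end{enumerate}
An \'etale sheaf of abelian groups $\A$ of finite type determines a flat Kummer
homomorphism of sheaves of monoids $P_\A\to Q_\A$. A \emph{building datum}
consists of such an $\A$ and a symmetric monoidal functor
\[
  \Li\colon P_\A\to\DIV_S=[\mathbb{A}^1_S/\mathbb{G}_{m,S}]
\]
satisfying a non-degeneracy condition. Its \emph{root stack} $S_{(\A,\Li)}$
parametrizes the extensions of $\Li$ to $Q_\A$. We prove the following two
results, the first of which is the main theorem of Ahlqvist
\cite[Theorem 7.17]{Ahl}.

\begin{introthm}{\ref{thm:main}}
For every stacky cover $\X\to S$ there are a building datum $(\A,\Li)$ with
$\A=\Pic_{\X/S}$ and an isomorphism of $S$-stacks
\[
  \X\xrightarrow{\ \sim\ }S_{(\A,\Li)}\,.
\]
Both are canonical, up to canonical isomorphism.
\end{introthm}

\begin{introthm}{\ref{thm:build}}
The root stack construction is an equivalence of (2,1)-categories
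$\STDATA_S\to\STCOV_S$ from building data on $S$ to stacky covers of $S$.
\end{introthm}

The second result is \cite[Theorem 8.8]{Ahl}, with one adjustment. Two
descriptions of the 1-morphisms of building data are proposed there, by
monoidal functors \cite[Definition 8.3]{Ahl} and by coboundaries
\cite[Remark 8.4]{Ahl}. We use coboundaries. This is necessary: by
Example~\ref{ex:cusp}, the first description misses some morphisms of stacky
covers.

The only earlier proof known to us is Ahlqvist's. From it we keep the idea of
representing a class in $\Pic_{\X/S}$ by a line bundle with trivialized direct
image, the description of the root stack by cochains, and the reduction to
quotients of ramified covers by means of \cite{AOV}. The simplification
concerns three steps.
\begin{enumerate}
\item In \cite{Ahl}, the functor $\Pic_{\X/S}$ is shown to be \'etale using
representability theorems of Brochard \cite{Brochard} and Hall--Rydh \cite{HR}
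together with deformation theory. We compute it directly, as a quotient of a
constant group by an open subgroup (Proposition~\ref{prop:pic}).
\item Uniqueness of the normalized line bundles is proved there through
characters of the inertia stack and Alper's descent theorem \cite{Alper}. Here
it holds because a map of $\Gm$-torsors is bijective (Lemma~\ref{lem:div}).
\item The functor $\Li$ is obtained there from a theory of 2-cocycles with
values in symmetric monoidal stacks, with pentagon and hexagon axioms
\cite[Section 5]{Ahl}. We use instead the sections of all tensor products of
the normalized line bundles and their duals. They form an ordinary sheaf of
monoids, which is free over its part of class zero (Lemma~\ref{lem:free}). Its
structure constants define $\Li$, and no coherence diagram has to be checked.
\end{enumerate}
Indexing tensor products by a free abelian group, as we do in the third step,
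is a standard device in the theory of Cox rings; see
Hochenegger--Martinengo--Tonini \cite{HMT} for the case of stacks. We do not
revisit the application to parabolic sheaves in \cite[Section 9]{Ahl}.

\subsection*{Organization}
Section~\ref{sec:data} contains the definitions. In Section~\ref{sec:local} we
treat quotients of ramified covers, and in Section~\ref{sec:main} we prove
Theorem~\ref{thm:main}. The converse and Theorem~\ref{thm:build} are proved in
Section~\ref{sec:build}.

\subsection*{Notation and conventions}
The base $S$ is a scheme, and sheaves and stacks live on its big \'etale site.
``Locally'' means \'etale locally. An \emph{\'etale sheaf} is a sheaf pulled
back from the small \'etale site, or equivalently an algebraic space \'etale
over $S$. A morphism from it to a stack may be given on either site. An
\'etale sheaf of abelian groups is \emph{of finite type} if it is locally a
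quotient of a finite constant abelian group. The letters $\lambda,\mu,\nu$
denote local sections, and constructions involving them are understood to be
functorial. Monoids are commutative.

A \emph{divisor} is an object of $\DIV$, that is, a line bundle with a section.
Morphisms of divisors are isomorphisms preserving the sections. A divisor is
\emph{trivial} if its section vanishes nowhere. It is then uniquely isomorphic
to $\one=(\oj,1)$, and we identify the two. Tensor products of divisors are
written by juxtaposition, and the usual isomorphisms that regroup or permute
factors are suppressed.

For a finite abelian group $A$ we put $D(A)=\Spec\oj_S[A]$. We use the standard
dictionary between $D(A)$-actions and $A$-gradings. In particular, a
$D(A)$-torsor over $T$ is the spectrum of a graded algebra $\bigoplus_a M_a$ in
which $M_0=\oj_T$, the $M_a$ are line bundles, and all products
$M_a\otimes M_b\to M_{a+b}$ are isomorphisms
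\cite[Exp.~VIII, 4.1]{SGA3}.

\section{Building data and root stacks}\label{sec:data}

In this section we recall the definitions from \cite{Ahl} and \cite{BV}. Let
$\A$ be an \'etale sheaf of abelian groups of finite type.

\subsection*{The monoids}

\begin{df}[\cite{Tonini}, {\cite[Definition 5.6]{Ahl}}]
The sheaf of monoids $P_\A$ has generators $e_{\lambda,\mu}$, for
$\lambda,\mu\in\A$, and relations
\begin{equation}\label{eq:rel}
  e_{0,\lambda}=0\,,\qquad e_{\lambda,\mu}=e_{\mu,\lambda}\,,\qquad
  e_{\lambda,\mu}+e_{\lambda+\mu,\nu}=e_{\mu,\nu}+e_{\lambda,\mu+\nu}\,.
\end{equation}
The sheaf of monoids $Q_\A$ is $P_\A\times\A$ with the addition
\[
  (p,\lambda)+(p',\mu)=(p+p'+e_{\lambda,\mu},\lambda+\mu)\,.
\]
\end{df}

We identify $p$ with $(p,0)$ and put $e_\lambda=(0,\lambda)$. Thus the
$e_\lambda$ form a basis of $Q_\A$ over $P_\A$, and
$e_\lambda+e_\mu=e_{\lambda,\mu}+e_{\lambda+\mu}$. A homomorphism of groups
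and the maps it induces on these monoids are denoted by the same letter.

\begin{df}
Let $\Li\colon P_\A\to\DIV_S$ be a symmetric monoidal functor and put
$L_{\lambda,\mu}=\Li(e_{\lambda,\mu})$. We call $(\A,\Li)$ a \emph{datum}. It
is a \emph{building datum} if $L_{\lambda,-\lambda}$ is trivial only when
$\lambda=0$.
\end{df}

\begin{rk}
By \eqref{eq:rel} we have
$e_{\lambda,-\lambda}=e_{\lambda,\mu}+e_{\lambda+\mu,-\lambda}$. Hence
$L_{\lambda,-\lambda}$ is trivial if and only if $L_{\lambda,\mu}$ is trivial
for all $\mu$, and our condition is the condition $\A^\perp=0$ of
\cite[Definition 8.3]{Ahl}.
\end{rk}

\subsection*{Roots}

\begin{df}[{\cite[Definition 4.16]{BV}}]
The \emph{root stack} $S_{(\A,\Li)}$ of a datum assigns to $T\to S$ the
groupoid of symmetric monoidal functors $\Ei\colon Q_\A|_T\to\DIV_T$ equipped
with a monoidal isomorphism $\Li|_T\cong\Ei|_{P_\A}$.
\end{df}

Like an algebra with a basis, such a functor is described by a multiplication
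table; compare \cite[Proposition 5.13]{Ahl}.

\begin{df}
A \emph{root} of $(\A,\Li)$ on $T$ is a morphism $Z\colon\A_T\to\DIV_T$, with
$Z_0$ trivial, together with isomorphisms
$\kappa_{\lambda,\mu}\colon Z_\lambda Z_\mu\to L_{\lambda,\mu}Z_{\lambda+\mu}$
such that
\begin{equation}\label{eq:root}
  \kappa_{0,\lambda}=\id\,,\qquad
  \kappa_{\lambda,\mu}=\kappa_{\mu,\lambda}\,,\qquad
  \kappa_{\lambda+\mu,\nu}\circ\kappa_{\lambda,\mu}
  =\kappa_{\lambda,\mu+\nu}\circ\kappa_{\mu,\nu}\,.
\end{equation}
Each $\kappa$ acts on the evident tensor factors, and the targets are
identified by applying $\Li$ to \eqref{eq:rel}. An isomorphism of roots is an
isomorphism of the morphisms $Z$ that commutes with $\kappa$.
\end{df}

\begin{lem}\label{lem:roots}
The groupoid $S_{(\A,\Li)}(T)$ is equivalent to the groupoid of roots on $T$,
via $Z_\lambda=\Ei(e_\lambda)$.
\end{lem}

\begin{proof}
Given $\Ei$, the relation $e_\lambda+e_\mu=e_{\lambda,\mu}+e_{\lambda+\mu}$
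provides $\kappa$, and \eqref{eq:root} expresses the unit, commutative and
associative laws for $\Ei$ on the elements $e_\lambda$. Given a root, put
$\Ei(p+e_\lambda)=\Li(p)Z_\lambda$ and multiply using $\kappa$ and the product
of $\Li$. The three laws for this product are those of $\Li$ tensored with
\eqref{eq:root}. The constructions are mutually inverse by means of the product
isomorphisms $\Li(p)\Ei(e_\lambda)\to\Ei(p+e_\lambda)$.
\end{proof}

\section{Quotients of ramified covers}\label{sec:local}

Throughout this section $S=\Spec R$, the group $A$ is finite abelian, and
$s\colon P_A\to(R,\cdot)$ is a homomorphism. Put $s_{a,b}=s(e_{a,b})$ and
\[
  B=\bigoplus_{a\in A}Rv_a\,,\qquad v_av_b=s_{a,b}v_{a+b}\,,\qquad
  \X_s=[\Spec B/D(A)]\,.
\]
The relations \eqref{eq:rel} say precisely that $B$ is commutative and
associative with unit $v_0$. Quasi-coherent sheaves on $\X_s$ are graded
$B$-modules, and the direct image on $S$ is the part of degree zero. Let
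$\oj[a]$ be the line bundle given by the module $B[a]$, where
$B[a]_b=B_{a+b}$. Then $\oj[a]\otimes\oj[b]=\oj[a+b]$, and $v_a$ is a basis of
the direct image of $\oj[a]$.

\subsection*{Line bundles}
Recall that $\Pic_{\X/S}$ is the fppf sheaf associated with
$T\mapsto\Pic(\X_T)/\Pic(T)$.

\begin{prop}\label{prop:pic}
Let $\X=\X_s$ and let $T$ be an $S$-scheme.
\begin{enumerate}
\item Zariski locally on $T$, every line bundle on $\X_T$ is isomorphic to
some $\oj[a]$.
\item The bundle $\oj[a]$ is trivial on $\X_T$ if and only if $s_{a,-a}$ is a
unit on $T$.
\item The map $a\mapsto\oj[a]$ identifies $\Pic_{\X/S}$ with the quotient of
$A_S$ by the open subgroup $\coprod_a\Spec R[s_{a,-a}^{-1}]$. This is also the
sheafification of $T\mapsto\Pic(\X_T)$ in the \'etale topology.
\item The morphism $\X\to S$ is a stacky cover.
\end{enumerate}
\end{prop}

\begin{proof}
The construction of $\X_s$ commutes with base change, so in (1) and (2) we may
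take $T=S$.

(1) Let $M$ be an invertible graded $B$-module. Write $1=\sum_i f_i(m_i)$ with
$m_i\in M$ and $f_i\in M^\vee$ homogeneous of opposite degrees. The terms lie
in $B_0=R$, so Zariski locally on $S$ one of them is a unit. The corresponding
$m_i$ is then a homogeneous basis of $M$.

(2) A basis of $B[a]$ of degree zero is a unit of $B$ lying in $Rv_a$. The
inverse of such a unit lies in $Rv_{-a}$. Hence one exists if and only if
$v_av_{-a}=s_{a,-a}$ is a unit.

(3) By (1) and (2), the stated quotient is the sheafification in the \'etale
topology. It is an \'etale algebraic space, so it is already an fppf sheaf.

(4) The geometric stabilizers are subgroups of $D(A)$, hence finite and
diagonalizable. The coarse space is $\Spec B_0=S$, and $\X$ is tame because
taking degree zero is exact. It is flat, proper and finitely presented because
$\Spec B$ and $D(A)$ are finite free over $S$. The condition on direct images
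follows from (1).
\end{proof}

\subsection*{Charts}
Let $\Li_s\colon P_A\to\DIV_S$ be the functor $p\mapsto(\oj,s(p))$. The
divisors $(\oj[a],v_a)$, with the products $\oj[a]\otimes\oj[b]=\oj[a+b]$,
form a root of $(A,\Li_s)$ on $\X_s$. We call it the \emph{tautological root}.

\begin{df}
A \emph{chart} for a datum $(\A,\Li)$ consists of $A$ and $s$ as above, an
epimorphism $\rho\colon A_S\to\A$, and a monoidal isomorphism
$\Li\circ\rho\cong\Li_s$.
\end{df}

The first half of the next proposition is a case of
\cite[Proposition 6.7]{Ahl}.

\begin{prop}\label{prop:chart}
Given a chart, the tautological root and the pullback of roots along $\rho$
define isomorphisms
\[
  \X_s\xrightarrow{\ \sim\ }S_{(A,\Li_s)}
  \xleftarrow[\rho^*]{\ \sim\ }S_{(\A,\Li)}\,.
\]
\end{prop}

\begin{proof}
A root of $(A,\Li_s)$ on $T$ consists of divisors $Z_a=(M_a,z_a)$, with
$Z_0=\one$, and of isomorphisms $M_a\otimes M_b\to M_{a+b}$ which make
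$\bigoplus_aM_a$ a commutative algebra and satisfy $z_az_b=s_{a,b}z_{a+b}$. In
other words, it is a $D(A)$-torsor $\Spec\bigoplus_aM_a$ with an equivariant
map to $\Spec B$, given by $v_a\mapsto z_a$. This is the definition of a
$T$-point of $\X_s$, and the pullback of $(\oj[a],v_a)$ along this point is
$Z_a$. So the first arrow is an isomorphism.

For the second we descend such a root along $\rho$, which is a torsor under
$K=\ker\rho$. Write $\kappa$ as a product. For a local section $k$ of $K$ we
have $L_{\rho a,\rho k}=\one$, so the product is an isomorphism
$Z_aZ_k\to Z_{a+k}$. Taking $a=-k$ shows that $Z_k$ is trivial. Multiplication
by its section $z_k$ is therefore an isomorphism of divisors $Z_a\to Z_{a+k}$.
With these identifications $z_k\cdot z_{k'}=z_{k+k'}$, and \eqref{eq:root}
gives
\[
  (x\cdot z_k)\cdot z_{k'}=x\cdot z_{k+k'}\,,\qquad
  (x\cdot z_k)\cdot(y\cdot z_{k'})=(x\cdot y)\cdot z_{k+k'}
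\]
for local sections $x$ of $M_a$ and $y$ of $M_b$. The first identity says that
we have a descent datum on $Z$, and the second that $\kappa$ descends too.
Isomorphisms of roots preserve the $z_k$, so they also descend. On a root
pulled back from $\A$ this descent datum is the canonical one, because
$\kappa_{\lambda,0}=\id$. Hence descent is inverse to $\rho^*$.
\end{proof}

\section{The building datum of a stacky cover}\label{sec:main}

Let $\pi\colon\X\to S$ be a stacky cover and put $\A=\Pic_{\X/S}$. Base changes
of $\pi$ are again denoted by $\pi$. The image $[E]\in\A(T)$ of a line bundle
$E$ on $\X_T$ is called its \emph{class}.

\subsection*{Local structure}
We use the local structure theorem for tame stacks in the following form.

\begin{thm}[Abramovich--Olsson--Vistoli]\label{thm:AOV}
Let $\mathscr{Y}$ be a tame stack with finite inertia and diagonalizable
geometric stabilizers, finitely presented over its coarse space $Y$. \'Etale
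locally on $Y$, it is the quotient of a finite $Y$-scheme by $D(A)$, for some
finite abelian group $A$.
\end{thm}

This is \cite[Theorem 3.2]{AOV}, in which the group is obtained by extending
the stabilizer of a given point; see the proof of \cite[Proposition 3.6]{AOV},
and also \cite[Corollary 2.16]{Ach}. It is used in the same form in
\cite[Remark 7.4]{Ahl}.

The diagonal of $\X$ is proper and quasi-finite, so the theorem applies.
Locally we get $S=\Spec R$ and $\X=[\Spec B/D(A)]$ with $B_0=R$. Each
$B_a=\pi_*\oj[a]$ is invertible, so after shrinking $S$ it has a basis $v_a$,
with $v_0=1$. Thus \emph{$\X$ is locally of the form $\X_s$}. From
Section~\ref{sec:local} we obtain the following facts.
\begin{itemize}
\item We have $\pi_*\oj=\oj$, and $\pi_*$ commutes with base change.
\item The sheaf $\A$ is an \'etale sheaf of finite type.
\item Locally on $T$, every element of $\A(T)$ is the class of a line bundle,
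and two line bundles of the same class are isomorphic.
\end{itemize}
In particular, $\pi^*$ and $\pi_*$ are inverse symmetric monoidal equivalences
between divisors on $T$ and divisors of class zero on $\X_T$.

\subsection*{Normalized divisors}
Let $\pi_*\DIV_\X$ be the stack $T\mapsto\DIV(\X_T)$.

\begin{lem}\label{lem:div}
The morphism
\[
  \pi_*\DIV_\X\to\DIV_S\times\A\,,\qquad (E,x)\mapsto\bigl((\pi_*E,x),[E]\bigr)
\]
is an equivalence of stacks.
\end{lem}

\begin{proof}
Let $(E,x)$ and $(E',x')$ be divisors on $\X_T$. If their classes differ, there
are no morphisms on either side. Otherwise
$\Isom(E,E')\to\Isom(\pi_*E,\pi_*E')$ is a map of $\Gm$-torsors on $T$, hence
bijective. An isomorphism takes $x$ to $x'$ if and only if its direct image
does, so the morphism is fully faithful. Locally, an object of the target is
$((\oj,x),[E])$ with $\pi_*E\cong\oj$, and this is the image of $(E,x)$.
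\end{proof}

\begin{df}
The \emph{normalized divisor} $U_\lambda=(E_\lambda,\varepsilon_\lambda)$ is
the divisor corresponding to $(\one,\lambda)$. That is, $E_\lambda$ has class
$\lambda$ and $\varepsilon_\lambda$ is a basis of $\pi_*E_\lambda$.
\end{df}

These are the universal divisors of \cite{Ahl}. By the lemma they are unique up
to unique isomorphism, and $U_0=\one$. By the projection formula, the inverse
of the equivalence is
\begin{equation}\label{eq:factor}
  (H,\lambda)\mapsto(\pi^*H)\,U_\lambda\,.
\end{equation}

\subsection*{The monoid of sections}
Let $F_\A$ be the abelian sheaf generated by symbols $\gen\lambda$, for
$\lambda\in\A$, with the single relation $\gen0=0$. For
$q=\sum n_\lambda\gen\lambda$ put
\[
  E^q=\bigotimes_\lambda E_\lambda^{\otimes n_\lambda}\,.
\]
Local bases $b_\lambda$ of the $E_\lambda$, with $b_0=1$, give bases
$b^q=\prod b_\lambda^{n_\lambda}$ of the $E^q$. The products
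\[
  E^q\otimes E^{q'}\to E^{q+q'}\,,\qquad b^q\otimes b^{q'}\mapsto b^{q+q'}
\]
do not depend on the $b_\lambda$. They are unital, commutative, associative and
compatible with restriction. So $q\mapsto E^q$ is a symmetric monoidal functor
on the presheaf of formal sums, and hence on its sheafification $F_\A$.

\begin{df}
Let $N$ be the sheaf of monoids
\[
  N(T)=\{(q,x): q\in F_\A(T),\ x\in\Gamma(\X_T,E^q)\}\,,\qquad
  (q,x)(q',x')=(q+q',xx')\,.
\]
The \emph{class} of $(q,x)$ is $[E^q]$, and $N_0\subseteq N$ is the submonoid
of elements of class zero. We write $\varepsilon_\lambda$ also for the element
$(\gen\lambda,\varepsilon_\lambda)$ of $N$, so that $\varepsilon_0=1$.
\end{df}

\begin{lem}\label{lem:free}
The map $N_0\times\A\to N$, $(n,\lambda)\mapsto n\varepsilon_\lambda$, is
bijective.
\end{lem}

\begin{proof}
A preimage of $(q,x)\in N(T)$ must have $\lambda=[E^q]$ and
$n=(q-\gen\lambda,y)$ with $y\varepsilon_\lambda=x$. So we need
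$\varepsilon_\lambda\colon\pi_*E^{q-\gen\lambda}\to\pi_*E^q$ to be bijective.
As $E^{q-\gen\lambda}$ has class zero, it is trivial locally on $T$, and the
map becomes the isomorphism $\varepsilon_\lambda\colon\oj_T\to\pi_*E_\lambda$.
\end{proof}

\begin{thm}\label{thm:main}
For every stacky cover $\X\to S$ there are a building datum $(\A,\Li)$ with
$\A=\Pic_{\X/S}$ and an isomorphism of $S$-stacks
$\Phi\colon\X\to S_{(\A,\Li)}$. Both are canonical, up to canonical
isomorphism.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:free} there are unique $c_{\lambda,\mu}\in N_0$ with
\[
  \varepsilon_\lambda\varepsilon_\mu=c_{\lambda,\mu}\,\varepsilon_{\lambda+\mu}\,.
\]
Expanding $\varepsilon_0\varepsilon_\lambda=\varepsilon_\lambda$,
$\varepsilon_\lambda\varepsilon_\mu=\varepsilon_\mu\varepsilon_\lambda$ and
$(\varepsilon_\lambda\varepsilon_\mu)\varepsilon_\nu=
\varepsilon_\lambda(\varepsilon_\mu\varepsilon_\nu)$, and using uniqueness, we
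see that the $c_{\lambda,\mu}$ satisfy \eqref{eq:rel}. Hence
$e_{\lambda,\mu}\mapsto c_{\lambda,\mu}$ and
$e_\lambda\mapsto\varepsilon_\lambda$ define a homomorphism $Q_\A\to N$ taking
$P_\A$ into $N_0$. Its composite with the symmetric monoidal functor
$(q,x)\mapsto(E^q,x)$ is a symmetric monoidal functor
\[
  \Ei\colon Q_\A\to N\to\pi_*\DIV_\X\,.
\]
On $P_\A$ it takes values of class zero. So $\Li=\pi_*\circ\Ei|_{P_\A}$ is
symmetric monoidal, and $\pi^*\Li\cong\Ei|_{P_\A}$ by the counit. Thus $\Ei$ is
an object of $S_{(\A,\Li)}$ over $\X$, which defines $\Phi$. The only choice
made was that of the $U_\lambda$, and these are unique up to unique
isomorphism.

It remains to show that $(\A,\Li)$ is a building datum and that $\Phi$ is an
isomorphism. Both claims are local on $S$, so let $\X=\X_s$ and let
$\rho\colon A_S\to\A$ be the epimorphism of Proposition~\ref{prop:pic}. Then
$U_{\rho a}=(\oj[a],v_a)$. For $q=\sum n_a\gen a\in F_A$ this identifies
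$E^{\rho q}$ with $\oj[\sum n_aa]$, compatibly with products. The section
$c_{\rho a,\rho b}$ becomes $s_{a,b}$, since $v_av_b=s_{a,b}v_{a+b}$.
Therefore
\[
  (\Ei\circ\rho)(p+e_a)=(\oj[a],s(p)v_a)
\]
as symmetric monoidal functors on $Q_A$. Taking $a=0$ gives a chart
$\Li\circ\rho\cong\Li_s$, and taking $p=0$ shows that $\rho^*\circ\Phi$ is
given by the tautological root. By Proposition~\ref{prop:chart}, $\Phi$ is an
isomorphism. Finally, if $L_{\rho a,-\rho a}=(\oj,s_{a,-a})$ is trivial on some
$T\to S$, then $\rho a=0$ on $T$ by Proposition~\ref{prop:pic}. So $(\A,\Li)$
is a building datum.
\end{proof}

\begin{rk}
Pushing forward $U_\lambda U_\mu\cong(\pi^*L_{\lambda,\mu})U_{\lambda+\mu}$
gives $L_{\lambda,\mu}\cong\pi_*(U_\lambda U_\mu)$. These are the values of the
2-cocycle $f_\X$ of \cite[Definition 7.15]{Ahl}.
\end{rk}

\section{Classification of stacky covers}\label{sec:build}

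We now show that every building datum comes from a stacky cover, and we
describe the morphisms.

\subsection*{Stacky covers from building data}

\begin{lem}\label{lem:exist}
Every datum $(\A,\Li)$ has a chart locally on $S$.
\end{lem}

\begin{proof}
We may assume that there is an epimorphism $\rho\colon A_S\to\A$ with $A$
finite. The group $P_A^\gp$ is free of finite rank, as observed by Tonini
\cite{Tonini}. Indeed, give $P_A^\gp\times A$ the group law defined by the
formula for $Q_A$, and consider
\[
  P_A^\gp\to F_A\to P_A^\gp\times A\,,\qquad
  e_{a,b}\mapsto\gen a+\gen b-\gen{a+b}\,,\quad \gen a\mapsto(0,a)\,.
\]
The composite is $p\mapsto(p,0)$, so $P_A^\gp$ embeds in the free abelian group
$F_A$.

Let $M$ be the sheaf of monoids of pairs $(p,b)$, where $p\in P_A$ and $b$ is a
basis of the line bundle of $\Li(\rho p)$. The subgroup $\Gm\subseteq M$ has
quotient $P_A$. It acts freely on $M$, so it injects into $M^\gp$. We obtain an
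exact sequence
\[
  1\to\Gm\to M^\gp\to P_A^\gp\to0\,.
\]
Since $P_A^\gp$ is free of finite rank, there is locally a retraction
$r\colon M^\gp\to\Gm$. Let $b_p$ be the unique basis with $r(p,b_p)=1$. Then
$b_pb_{p'}=b_{p+p'}$, and writing the section of $\Li(\rho p)$ as $s(p)b_p$
gives a chart.
\end{proof}

\begin{prop}\label{prop:converse}
Let $(\A,\Li)$ be a building datum and let $(Z,\kappa)$ be the universal root
on $\X=S_{(\A,\Li)}$. Then $\X\to S$ is a stacky cover, the divisors
$Z_\lambda$ are normalized, and $\lambda\mapsto[Z_\lambda]$ is an isomorphism
$\A\to\Pic_{\X/S}$.
\end{prop}

\begin{proof}
The existence of $\kappa$ shows that $\lambda\mapsto[Z_\lambda]$ is a
homomorphism. The assertions are local on $S$, so by Lemma~\ref{lem:exist} and
Proposition~\ref{prop:chart} we may assume that $\X=\X_s$ and
$Z_{\rho a}=(\oj[a],v_a)$. These divisors are normalized. By
Proposition~\ref{prop:pic}, $\X$ is a stacky cover and the homomorphism is
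surjective. If $\oj[a]$ has class zero over $T$, then
$L_{\rho a,-\rho a}=(\oj,s_{a,-a})$ is trivial on $T$, so $\rho a=0$ there.
This proves injectivity.
\end{proof}

\subsection*{Morphisms}
Let $\STCOV_S$ be the (2,1)-category of stacky covers of $S$, with all
$S$-morphisms between them.

\begin{df}\label{df:mor}
The objects of $\STDATA_S$ are the building data on $S$. A 1-morphism
$(\A,\Li)\to(\A',\Li')$ consists of a homomorphism $\varphi\colon\A'\to\A$, a
morphism $H\colon\A'\to\DIV_S$ with $H_0$ trivial, and isomorphisms
\[
  \tau_{\lambda,\mu}\colon H_\lambda H_\mu L_{\varphi\lambda,\varphi\mu}
  \to L'_{\lambda,\mu}H_{\lambda+\mu}
\]
satisfying \eqref{eq:root} with $\tau$ in place of $\kappa$. Here the sources
are identified using $\Li$ and the targets using $\Li'$. A 2-morphism between
two such triples with the same $\varphi$ is an isomorphism of the morphisms $H$
that commutes with $\tau$; there are no others. The composite of
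$(\varphi,H,\tau)$ with $(\varphi',H',\tau')\colon(\A',\Li')\to(\A'',\Li'')$ is
given by
\[
  \varphi\circ\varphi'\,,\qquad H'_\lambda H_{\varphi'\lambda}\,,\qquad
  \tau'_{\lambda,\mu}\circ\tau_{\varphi'\lambda,\varphi'\mu}\,,
\]
and the identity is $(\id,\one,\id)$.
\end{df}

\begin{thm}\label{thm:build}
The root stack construction is an equivalence of (2,1)-categories
$\STDATA_S\to\STCOV_S$.
\end{thm}

\begin{proof}
Given $(\varphi,H,\tau)$ and a root $(Z,\kappa)$ of $(\A,\Li)$ on $T$, put
\begin{equation}\label{eq:push}
  Z'_\lambda=H_\lambda Z_{\varphi\lambda}\,,\qquad
  \kappa'_{\lambda,\mu}=\tau_{\lambda,\mu}\circ\kappa_{\varphi\lambda,\varphi\mu}\,,
\end{equation}
where $H$ and $\tau$ are pulled back to $T$. The maps $\tau_{\lambda,\mu}$ and
$\kappa_{\varphi(\lambda+\mu),\varphi\nu}$ act on different tensor factors and
so commute. Hence each side of \eqref{eq:root} for $\kappa'$ is the
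corresponding side for $\kappa$ followed by the one for $\tau$. It follows that
$\kappa'$ satisfies \eqref{eq:root} if and only if $\tau|_T$ does. In
particular, \eqref{eq:push} defines a morphism of root stacks, functorially in
$(\varphi,H,\tau)$ and compatibly with composition. By
Proposition~\ref{prop:converse} we obtain a 2-functor
$\STDATA_S\to\STCOV_S$. It is essentially surjective by
Theorem~\ref{thm:main}.

Let $\X=S_{(\A,\Li)}$, with universal root $(Z,\kappa)$. By
Proposition~\ref{prop:converse} we may identify $\A$ with $\Pic_{\X/S}$ and
$Z_\lambda$ with $U_\lambda$. An $S$-morphism $\X\to S_{(\A',\Li')}$ is a root
$(Z',\kappa')$ on $\X$, and we view $Z'$ as a morphism $\A'\to\pi_*\DIV_\X$. By
the equivalence \eqref{eq:factor}, giving $Z'$ amounts to giving a map of
sheaves of sets $\varphi\colon\A'\to\A$ and a morphism $H\colon\A'\to\DIV_S$,
with $Z'_\lambda=(\pi^*H_\lambda)Z_{\varphi\lambda}$. Since $Z'_0$ is trivial,
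so is $H_0$. Comparing the classes of the source and target of $\kappa'$ shows
that $\varphi$ is additive. Now $\kappa'\circ\kappa^{-1}$ is an isomorphism
\[
  \pi^*(H_\lambda H_\mu L_{\varphi\lambda,\varphi\mu})\,Z_{\varphi(\lambda+\mu)}
  \to\pi^*(L'_{\lambda,\mu}H_{\lambda+\mu})\,Z_{\varphi(\lambda+\mu)}\,.
\]
As \eqref{eq:factor} is fully faithful, it comes from a unique
$\tau_{\lambda,\mu}$, and by the first paragraph $\tau$ satisfies
\eqref{eq:root}. Thus every morphism of root stacks has the form
\eqref{eq:push}. By full faithfulness again, an isomorphism between two roots
of this form exists only if the maps $\varphi$ agree, and then comes from a
unique isomorphism of the morphisms $H$. Compatibility with $\kappa'$ is
equivalent to compatibility with $\tau$. So the 2-functor is an equivalence on
groupoids of morphisms.
\end{proof}

In \cite[Definition 8.3]{Ahl}, a 1-morphism is instead given by $\varphi$, a
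symmetric monoidal functor $\mathcal{H}\colon Q_{\A'}\to\DIV_S$, and an
isomorphism $\mathcal{H}|_{P_{\A'}}\otimes(\Li\circ\varphi)\cong\Li'$. Putting
$H_\lambda=\mathcal{H}(e_\lambda)$ yields a 1-morphism in our sense. However,
one then has
\begin{equation}\label{eq:toostrong}
  L'_{\lambda,\mu}\cong\mathcal{H}(e_{\lambda,\mu})\,L_{\varphi\lambda,\varphi\mu}\,,
\end{equation}
and this divisibility can fail for a morphism of stacky covers.

\begin{ex}[Normalization of a cusp]\label{ex:cusp}
Let $k$ be a field, grade $k[t]$ by $\ZZ/3\ZZ$ with $\deg t=1$, and put $u=t^3$
and $S=\Spec k[u]$. The algebras $B=k[t]$ and $B'=k[t^2,t^3]$ have the
homogeneous bases
\[
  (v_0,v_1,v_2)=(1,t,t^2)\,,\qquad (v'_0,v'_1,v'_2)=(1,t^4,t^2)
\]
over $k[u]$, so their quotients $\X$ and $\X'$ by $D(\ZZ/3\ZZ)$ are stacky
covers. The structure constants are
\[
  (s_{1,1},s_{1,2},s_{2,2})=(1,u,u)\,,\qquad
  (s'_{1,1},s'_{1,2},s'_{2,2})=(u^2,u^2,1)\,.
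\]
Both Picard functors are the skyscraper sheaf $\ZZ/3\ZZ$ at the origin. The
inclusion $B'\subset B$ induces a morphism $\X\to\X'$ which pulls $\oj[a]$ back
to $\oj[a]$, so $\varphi=\id$. In Definition~\ref{df:mor} it is given by
$H_1=(\oj,u)$ and $H_2=\one$. On the other hand, \eqref{eq:toostrong} would
make $L'_{2,2}=(\oj,1)$ a multiple of $L_{2,2}=(\oj,u)$, which is impossible.
\end{ex}

\end{document}
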